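\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bM}{\mathbf M}
\newcommand{\Fr}{\mathsf F}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\abs}{abs}

\title{Sharp nonlinear damping estimates for smooth relaxation shocks of arbitrary amplitude}
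\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when a smooth traveling wave of a hyperbolic system of constant multiplicity admits a nonlinear damping estimate, in any dimension and for any amplitude. Time-local damping, time-integrated damping and Zumbrun's pseudodifferential damping are all equivalent to negativity of one exponent, the growth rate of geometric optics, which also gives the optimal rate. For planar waves in multi-D they are equivalent to the high-frequency resolvent bound as well. No assumption is made on turning points, characteristic points, or the spectrum. For planar shocks we compute the exponent in terms of endstates, trapped rays and sonic points. This gives the exact damping rate of smooth hydraulic shocks in 2-D, and a Jin--Xin shock with dissipative endstates for which damping holds in 1-D and fails in 2-D.
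\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

This paper concerns smooth traveling waves $\bar w$ of systems of balance laws
\begin{equation}\label{blaw}
\p_t f_0(w)+\sum_{j=1}^d\p_{x_j}f_j(w)=r(w),\qquad w\in\R^n,
\end{equation}
the main examples being planar relaxation shocks. Linearized decay estimates for such waves cannot be iterated by themselves, because the nonlinear terms contain a derivative. The usual remedy is a \emph{damping estimate}
\begin{equation}\label{damp}
\frac{d}{dt}\cE(v)\le 2\gamma\,\cE(v)+C\|v\|_{L^2}^2,\qquad \gamma<0,\quad \cE(v)\sim\|v\|_{H^s}^2,
\end{equation}
for the perturbation $v=w-\bar w$.

Near constant states such estimates go back to Kawashima and Shizuta \cite{SK}. For noncharacteristic 1-D shocks of large amplitude they were obtained by Mascia and Zumbrun \cite{MaZ} and, with a subshock, by Yang and Zumbrun \cite{YZ}. B\"arlin \cite{Ba} has recently treated such shocks for general systems of constant multiplicity, in both $L^2$- and $L^\infty$-based norms. In multi-D, the stability theorems of Kwon \cite{Kw} and of Sroczinski and Zumbrun \cite{SrZ} are for small amplitudes, and \cite[\S1.2.2]{SrZ} poses large-amplitude damping as an open problem.

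The strongest large-amplitude multi-D result known to us is that of Zumbrun \cite{Z}. It comes in two steps. First, \cite[Theorem 6.2]{Z} constructs Kreiss symmetrizers for the resolvent ODE of a noncharacteristic profile in 2-D. It assumes that the ODE splits into blocks of size one and two, that each block of size two has a single turning point, of Airy type or at infinity, and that certain sign and consistent splitting conditions hold. Second, \cite[Theorem 7.3]{Z} converts symmetrizers into a time-integrated form of \eqref{damp}, for hyperbolic systems of constant multiplicity whose linearization has no unstable spectrum. Multiple and degenerate turning points, larger Jordan blocks and characteristic points are left open in \cite[\S9.1]{Z}, and \cite[Remark 7.5]{Z} asks whether the spectral assumption is needed.

\subsection{Main results}
We settle the question of damping in all these situations for smooth waves, assuming only hyperbolicity with constant multiplicity. To a smooth steady wave, planar or not, we attach a number $\gamma_s$, the maximal growth rate in $H^s$ of the amplitudes of geometric optics. For every $s>d/2+1$, the time-local inequality in \eqref{damp} holds for all $\gamma>\gamma_s$, as long as $v$ is small in $W^{1,\infty}$. Even its time-integrated form fails for all $\gamma<\gamma_s$. The same threshold governs the pseudodifferential damping condition of \cite{Z} and, for planar waves in multi-D, the high-frequency resolvent bound. In particular, \emph{the linear high-frequency resolvent bound implies nonlinear damping in its original, time-local form.} {\bf See Theorem \ref{main}.}

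For planar shocks we prove that
\[
\gamma_s=\max\{\beta_\infty,\ \beta_{\rm trap},\ \beta_{\rm sonic}(s)\}.
\]
The three terms come from the endstates, from rays that are stationary or periodic in the normal direction, and from characteristic points. {\bf See Theorem \ref{planar}.} Thus turning points matter only if they trap rays. For a noncharacteristic shock whose turning points are all nondegenerate in $x_1$, damping is equivalent to high-frequency dissipativity of the endstates, whatever the number and order of these points. {\bf See Corollary \ref{nontrap}.}

We then compute the optimal rate for smooth hydraulic shocks of the Saint Venant equations, and for Jin--Xin shocks. The latter have trapped rays at every point, and they show that in multi-D the endstates alone do not decide damping. {\bf See Propositions \ref{svprop} and \ref{jxprop} and Example \ref{jxex}.} Finally, the equivalence is false if constant multiplicity is replaced by symmetric hyperbolicity. {\bf See Example \ref{multex}.} Profiles with subshocks are not treated here.

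The proof does not use the resolvent ODE or Kreiss symmetrizers. We quantize in all space variables and keep time as the evolution variable. A turning point is then an ordinary point of a bicharacteristic, and a Lyapunov symbol is obtained by averaging along bicharacteristics over a fixed finite time.

The linear ideas involved are classical. That high-frequency growth is governed by transport along rays is due to Rauch and Taylor \cite{RT}; see also Lebeau \cite{Le}, Koch and Tataru \cite{KT}, and Shvydkoy \cite{Sh}. Finite-time averaging is used for damped waves in \cite{Le,Sj}, and lower bounds by wave packets go back to Ralston \cite{Ra}. Our off-diagonal corrector is a form of the compensator of \cite{SK}. Pseudo- and paradifferential energies near constant states appear in \cite{KOR,Sr,SrZ}. The ergodic lemma in Section \ref{s:planar} is due to Schreiber \cite{Sc} and to Sturman and Stark \cite{SS}. Our contributions are the sharp nonlinear estimate about a wave of arbitrary amplitude, the resulting equivalences, and the formula for planar shocks with its applications.

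\section{Damping estimates and high-frequency stability}\label{s:setting}

\subsection{Perturbation equations}
We consider real systems
\begin{equation}\label{pert}
\p_tv+\sum_{j=1}^d\big(A_j(x,v)+b_j(t)\big)\p_{x_j}v=F(x,v)+f,\qquad F(x,0)=0,
\end{equation}
where the $b_j$ are scalar. We make two assumptions, for $x\in\R^d$ and $|v|\le\delta_0$.

\smallskip
\noindent(H1) $A_j$ and $F$ are smooth, and bounded together with all their derivatives.

\smallskip
\noindent(H2) For $\xi\neq0$, $A(x,v,\xi):=\sum_j\xi_jA_j=\sum_{k=1}^J\lambda_k\Pi_k$, with real eigenvalues $\lambda_1<\dots<\lambda_J$ and eigenprojectors $\Pi_k$, where $J$ is constant and $\lambda_{k+1}-\lambda_k\ge c|\xi|$ for some $c>0$.

\smallskip
The projectors $\Pi_k=\prod_{l\ne k}(A-\lambda_l)/(\lambda_k-\lambda_l)$ are then bounded. By the Riesz formula, $\lambda_k$ and $\Pi_k$ are smooth, with all derivatives bounded on $|\xi|=1$.

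Let $\bar w$ be a solution of \eqref{blaw} that is steady in a moving frame and has bounded derivatives of all orders. Suppose that its range lies in a compact subset of a region where $df_0$ is invertible and \eqref{blaw} is hyperbolic of constant multiplicity; these are conditions (A2)--(A3) of \cite{Z}. In that frame $v=w-\bar w$ solves \eqref{pert} with $b=f=0$ and
\[
A_j=(df_0^{-1}df_j)(\bar w+v),\qquad F=(df_0^{-1}r)(\bar w+v)-\sum_jA_j(x,v)\p_{x_j}\bar w,
\]
and (H1)--(H2) hold. The terms $b$ and $f$ allow for the phase shift $\psi(t)$ used in 1-D, which gives $b=-\dot\psi$ and $f=\dot\psi\,\bar w'$.

The linearized operator is
\[
L=-\sum_jA_j(x,0)\p_{x_j}+B(x),\qquad B:=\p_vF(x,0).
\]
We write $a$, $h_k$, $P_k$ for the values of $A$, $\lambda_k$, $\Pi_k$ at $v=0$. We put $\|u\|_s=\|(1-\Delta)^{s/2}u\|_{L^2}$ and $\re M=\frac12(M+M^*)$, and denote the $L^2$ pairing by $\langle\cdot,\cdot\rangle$.

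Since $\sum_k\Pi_k^*\Pi_k$ is a smooth symbolic symmetrizer, the standard Cauchy theory applies \cite[Ch.~7]{Me}, \cite[Ch.~5]{Ta}. The operator $L$ generates a $C_0$ group on each $H^\sigma$, with $H^\infty$ as a core. If $\sigma>d/2+1$ and $b=f=0$, small $H^\sigma$ data give a unique local solution of \eqref{pert} in $C^0H^\sigma\cap C^1H^{\sigma-1}$, which continues as long as its $H^\sigma$ norm stays small.

\subsection{Four estimates}
Fix $s>d/2+1$. For $\gamma\in\R$ we consider the following properties, in which all constants are independent of $T$.

\smallskip
\noindent(D$_\gamma$) \emph{Time-local damping.} There are $C,\delta>0$ and a continuous functional $\cE$ on $\{v\in H^s:\|v\|_{W^{1,\infty}}\le\delta\}$, with $C^{-1}\|v\|_s^2\le\cE(v)\le C\|v\|_s^2$, such that
\begin{equation}\label{D}
\frac d{dt}\cE(v)\le2\gamma\,\cE(v)+C\big(\|v\|_0^2+\|f\|_s^2\big)\quad\text{in }\mathcal D'(0,T)
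\end{equation}
whenever $v\in C^0([0,T];H^s)\cap C^1([0,T];H^{s-1})$ solves \eqref{pert} with $b$ continuous, $f\in C^0([0,T];H^s)$, and
\begin{equation}\label{small}
\|v(t)\|_{W^{1,\infty}}+|b(t)|+\|f(t)\|_{L^\infty}\le\delta,\qquad 0\le t\le T.
\end{equation}

\smallskip
\noindent(I$_\gamma$) \emph{Time-integrated damping.} There are $C,\delta>0$ such that every solution in the same class with $b=f=0$ and $\sup_{[0,T]}\|v\|_s\le\delta$ satisfies
\begin{equation}\label{I}
\|v(T)\|_s^2\le Ce^{2\gamma T}\|v(0)\|_s^2+C\int_0^Te^{2\gamma(T-t)}\|v(t)\|_0^2\,dt.
\end{equation}

\smallskip
\noindent(P$_\gamma$) \emph{Linear pseudodifferential damping.} There is $C$ such that
\[
(\re\lambda-\gamma)\|u\|_s\le C\big(\|(\lambda-L)u\|_s+\|u\|_0\big),\qquad \re\lambda>\gamma,\quad u\in H^{s+1}.
\]

Call $L$ \emph{planar} if its coefficients depend only on $x_1$. In that case write $\xi=(\xi_1,\zeta)$, and let $L_\zeta$ be the Fourier transform of $L$ in $(x_2,\dots,x_d)$. It acts on $H^s(\R)$, which we give the norm $\|u\|_{s,\zeta}=\|(1+|\zeta|^2-\p_{x_1}^2)^{s/2}u\|_{L^2}$.

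\smallskip
\noindent(R$_\gamma$) \emph{High-frequency resolvent bound.} There are $C,R$ such that $\lambda-L_\zeta$ is invertible, with
\[
\|(\lambda-L_\zeta)^{-1}\|_{s,\zeta}\le\frac C{\re\lambda-\gamma},\qquad\text{when }\re\lambda>\gamma\text{ and }|\im\lambda|+|\zeta|\ge R.
\]

\subsection{Polarized rays}
For matrix symbols let $\{p,q\}=\sum_j(\p_{\xi_j}p\,\p_{x_j}q-\p_{x_j}p\,\p_{\xi_j}q)$. Set
\begin{equation}\label{G}
G_k=P_k\Big(B-\sum_jA_j(x,0)\,\p_{x_j}P_k+\frac12\sum_j\p_{x_j}\p_{\xi_j}h_k\Big)P_k.
\end{equation}

\begin{definition}
A \emph{polarized ray} of the $k$th field is a solution $(x,\xi,z):\R\to\R^d\times(\R^d\setminus0)\times\C^n$ of
\begin{equation}\label{ray}
\dot x=\nabla_\xi h_k,\qquad\dot\xi=-\nabla_xh_k,\qquad\dot z=\big(\{h_k,P_k\}+G_k\big)z,
\end{equation}
with $0\ne z(0)\in\Range P_k(x(0),\xi(0))$. Its \emph{amplitude} is $\rho(t)=|\xi(t)|^s|z(t)|$.
\end{definition}

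Along a ray, $\dot P_k=\{h_k,P_k\}$. Differentiating $P_k^2=P_k$ shows that $y=(1-P_k)z$ solves $\dot y=-\dot P_ky$, so $z(t)\in\Range P_k$ for all $t$. It also shows that $P_k(\p P_k)P_k=0$ for any first derivative $\p$. By homogeneity, rays exist for all time, and there is $K$, independent of the ray, with
\begin{equation}\label{K}
|\dot x|\le K,\qquad|\dot\xi|\le K|\xi|,\qquad|\dot\rho|\le K\rho.
\end{equation}
Let $N(t)$ be the supremum of $\rho(t)/\rho(0)$ over all polarized rays of all fields. Since $N$ is submultiplicative, we may define
\begin{equation}\label{gs}
\gamma_s:=\lim_{t\to+\infty}\frac{\log N(t)}t=\inf_{t>0}\frac{\log N(t)}t\in[-K,K].
\end{equation}

\subsection{The equivalence theorem}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H2)}, and let $d\ge1$ and $s>d/2+1$. Each of {\rm(D$_\gamma$)}, {\rm(I$_\gamma$)}, {\rm(P$_\gamma$)} holds for every $\gamma>\gamma_s$ and fails for every $\gamma<\gamma_s$. The same is true of {\rm(R$_\gamma$)} if $L$ is planar and either $d\ge2$ or $A_1(x,0)$ is uniformly invertible.

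In particular, any one of these estimates holds with a negative rate if and only if all of them do, and this happens if and only if $\gamma_s<0$.
\end{theorem}

The proof occupies Sections \ref{s:linear}--\ref{s:converse}.

\begin{remark}
Weighted norms are included. Let $\alpha(x)\ge1$ be such that $\nabla\log\alpha$ is bounded with all its derivatives, and let $b=0$. Then $\alpha v$ solves a system \eqref{pert} satisfying (H1)--(H2), with the same $a$ and with $B$ replaced by $B+a(x,\nabla\log\alpha)$.
\end{remark}

\section{Linear damping: the method of averaged symmetrizers}\label{s:linear}

Let $\cS^m$ be the space of smooth matrix symbols on $\R^d\times(\R^d\setminus0)$ that are positively homogeneous of degree $m$ in $\xi$ and have all derivatives bounded on $|\xi|=1$. Let $p^w$ be the Weyl quantization of $p$, after a fixed real cutoff near $\xi=0$. An operator has \emph{order $m$} if it is bounded from $H^\sigma$ to $H^{\sigma-m}$ for every $\sigma$.

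We use the following facts \cite[Ch.~18]{Ho}, for $p\in\cS^m$ and $q\in\cS^{m'}$. The operator $p^w$ has order $m$, $(p^w)^*=(p^*)^w$, and $p^wq^w-(pq+\frac1{2i}\{p,q\})^w$ has order $m+m'-2$. The bounds are uniform on bounded sets of symbols. If $p\in\cS^{2s}$ and $p=p^*\ge c|\xi|^{2s}$ with $c>0$, then G\aa rding's inequality $\langle p^wu,u\rangle\ge\frac c2\|u\|_s^2-C\|u\|_0^2$ holds.

\subsection{Transport of quadratic forms}
Call $Q\in\cS^{2s}$ \emph{diagonal} if $Q=Q^*=\sum_kP_k^*QP_k$. For such $Q$ define the diagonal symbol
\[
\cL Q=\sum_kP_k^*\big(\{h_k,Q\}+QG_k+G_k^*Q\big)P_k.
\]
Along a polarized ray of the $k$th field, $z^*Q\{h_k,P_k\}z=z^*QP_k\{h_k,P_k\}P_kz=0$. Hence
\begin{equation}\label{transport}
\frac d{dt}\big(z^*Q(x,\xi)z\big)=z^*(\cL Q)(x,\xi)z.
\end{equation}
The next lemma is the corresponding statement for operators.

\begin{lemma}\label{symlem}
For each diagonal $Q\in\cS^{2s}$ there is a Hermitian $W\in\cS^{2s-1}$, depending linearly and continuously on $Q$, such that $\bQ:=(Q+W)^w$ satisfies
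\[
\bQ L+L^*\bQ=(\cL Q)^w+\text{\rm an operator of order }2s-1.
\]
The bound on the remainder is uniform for $Q$ in bounded sets.
\end{lemma}

\begin{proof}
By linearity we may assume $Q=P_k^*QP_k$ for one $k$. The Weyl symbol of $L$ is $-ia+B_w$, where $B_w=B+\frac12\sum_j\p_{x_j}\p_{\xi_j}a$. Since $Qa=h_kQ=a^*Q$, the terms of order $2s+1$ in $Q^wL+L^*Q^w$ cancel. The symbol of order $2s$ is
\[
D=2\re\big(QB_w-\tfrac12\{Q,a\}\big).
\]

We first compute the diagonal blocks of $D$. Fix $l$ and write $P=P_l$, $h=h_l$, $e=a-h$. Subscripts $x,\xi$ denote derivatives in $x_j,\xi_j$, and products of such derivatives are summed over $j$. From $eP=Pe=0$ we get $e_xP=-eP_x$ and $Pe_x=-P_xe$, and likewise for $\xi$. Therefore
\[
P^*DP=P^*\{h,Q\}P+2\re Y,\qquad Y:=P^*QB_wP+\tfrac12P^*\big(Q_\xi eP_x-Q_xeP_\xi\big).
\]

Suppose $l\neq k$. Then $P^*Q=0$, so $P^*Q_\xi=-P_\xi^*Q$ and $P^*Q_x=-P_x^*Q$. Also $Qe=(h_k-h_l)Q$. Thus
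\[
Y=-\tfrac12(h_k-h_l)\big(P_\xi^*QP_x-P_x^*QP_\xi\big)
\]
is skew-Hermitian, and $\re Y=0=\re(QG_l)$.

Suppose $l=k$. Then $Q=QP$ gives $Q_\xi e=QP_\xi e$ and $Q_xe=QP_xe$, so
\[
Y=QP\big(B_w+\tfrac12P_\xi eP_x-\tfrac12P_xeP_\xi\big)P.
\]
Differentiating $eP=0$ twice and multiplying on the left by $P$ gives $Pe_{x\xi}P=P_\xi eP_x+P_xeP_\xi$. As $B_w=B+\frac12h_{x\xi}+\frac12e_{x\xi}$, we obtain
\[
Y=QP\big(B+\tfrac12h_{x\xi}+P_\xi eP_x\big)P.
\]
Finally $P_{\xi_j}e=-P(A_j-h_{\xi_j})$ and $PP_{x_j}P=0$, so $Y=QG_k$.

We have shown that $\sum_lP_l^*DP_l=\cL Q$. To remove the other blocks, put
\[
W=\sum_{l\ne m}\frac{i\,P_l^*DP_m}{h_l-h_m}.
\]
This symbol is Hermitian and belongs to $\cS^{2s-1}$ by (H2). The operator $W^wL+L^*W^w$ has order $2s$ and principal symbol $i(a^*W-Wa)=-\sum_{l\ne m}P_l^*DP_m$, as required.
\end{proof}

\subsection{Averaging along rays}
Consider the bicharacteristic of $h_k$ starting at $(x,\xi)$. Let $\Xi_k(t;x,\xi)$ be its frequency at time $t$, and let $Z_k(t;x,\xi)$ be the fundamental matrix of the $z$-equation in \eqref{ray}. Define
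\[
Q_t=\sum_k|\Xi_k(t)|^{2s}\,P_k^*Z_k(t)^*Z_k(t)P_k,\qquad t\in\R.
\]
By homogeneity, \eqref{K} and the variational equations, $t\mapsto Q_t$ is a smooth family of diagonal symbols in $\cS^{2s}$. Moreover,
\begin{equation}\label{Qbds}
Q_0\ge J^{-1}|\xi|^{2s},\qquad e^{-2Kt}Q_0\le Q_t\le N(t)^2Q_0\quad(t\ge0).
\end{equation}
Along any polarized ray,
\begin{equation}\label{Qrho}
z(\tau)^*Q_{t-\tau}(x(\tau),\xi(\tau))z(\tau)=\rho(t)^2.
\end{equation}
Differentiate at $\tau=0$ and use \eqref{transport}. Since a diagonal symbol is determined by its quadratic form on the spaces $\Range P_k$, we get
\begin{equation}\label{Qeq}
\p_tQ_t=\cL Q_t.
\end{equation}

\begin{proposition}\label{linprop}
Let $\gamma>\gamma_s$. There are a diagonal $Q\in\cS^{2s}$ and constants $c,C>0$ such that the operator $\bQ$ of Lemma \ref{symlem} satisfies, for $u\in H^{s+1}$,
\begin{align}
\langle\bQ u,u\rangle&\ge c\|u\|_s^2-C\|u\|_0^2,\label{pos}\\
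2\re\langle\bQ Lu,u\rangle&\le2\gamma\langle\bQ u,u\rangle-c\|u\|_s^2+C\|u\|_0^2.\label{diss}
\end{align}
\end{proposition}

\begin{proof}
Choose $T_0>0$ with $e^{-2\gamma T_0}N(T_0)^2\le\frac12$, and set
\[
Q=\int_0^{T_0}e^{-2\gamma t}Q_t\,dt.
\]
By \eqref{Qbds}, $Q\ge c|\xi|^{2s}$. By \eqref{Qeq} and \eqref{Qbds},
\[
\cL Q-2\gamma Q=e^{-2\gamma T_0}Q_{T_0}-Q_0\le-\tfrac12Q_0.
\]
Both claims now follow from Lemma \ref{symlem} and G\aa rding's inequality. The errors are $O(\|u\|_{s-1/2}^2)$ and are absorbed by interpolation.
\end{proof}

\subsection{Resolvent bounds}

\begin{corollary}\label{rescor}
If $\gamma>\gamma_s$, then {\rm(P$_\gamma$)} holds. If $L$ is planar, so does {\rm(R$_\gamma$)}.
\end{corollary}

\begin{proof}
For $C_0$ large, $(u,u'):=\langle\bQ u,u'\rangle+C_0\langle u,u'\rangle$ is an equivalent inner product on $H^s$. By \eqref{diss} and $|\langle Lu,u\rangle|\le C\|u\|_s\|u\|_0$, we have $\re(Lu,u)\le\gamma(u,u)+C\|u\|_0^2$. Hence
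\[
(\re\lambda-\gamma)(u,u)\le\re((\lambda-L)u,u)+C\|u\|_0^2,
\]
and division by $\|u\|_s$ gives (P$_\gamma$).

Let $L$ be planar, and choose $\gamma'\in(\gamma_s,\gamma)$. Apply (P$_{\gamma'}$) to $u(x_1)\phi(x_2,\dots,x_d)$, with $u\in H^\infty(\R)$, and let $|\hat\phi|^2$ concentrate at $\zeta$. With $g=(\lambda-L_\zeta)u$, this gives
\[
(\re\lambda-\gamma')\|u\|_{s,\zeta}\le C\big(\|g\|_{s,\zeta}+\|u\|_0\big).
\]
Since $\lambda u=L_\zeta u+g$ and $s\ge1$, we also have $(|\lambda|+|\zeta|)\|u\|_0\le C(\|u\|_{s,\zeta}+\|g\|_0)$. For $R$ large it follows that $(\re\lambda-\gamma)\|u\|_{s,\zeta}\le C\|g\|_{s,\zeta}$ in the region of (R$_\gamma$).

The operator $L_\zeta$ generates a $C_0$ group with core $H^\infty(\R)$. So the last bound holds on its domain, and $\lambda-L_\zeta$ is invertible for $\re\lambda$ large. The bound carries invertibility along each horizontal half-line in the region.
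\end{proof}

\section{Nonlinear damping}\label{s:nonlinear}

\subsection{Paradifferential estimates}
Let $T_p$ be Bony's paradifferential operator with matrix symbol $p(x,\xi)$. For $\varrho=0,1$ put
\[
M_\varrho^m(p)=\sup_{|\beta|\le n_d}\ \sup_{|\xi|\ge1/2}|\xi|^{|\beta|-m}\|\p_\xi^\beta p(\cdot,\xi)\|_{W^{\varrho,\infty}},
\]
where $n_d$ is a large fixed integer. We use the following standard results \cite[Chs.~5--6]{Me}, \cite{Ta}.

\begin{enumerate}
\item[(C1)] $T_p$ has order $m$, with norm at most $CM_0^m(p)$.
\item[(C2)] $T_pT_q-T_{pq}$ has order $m+m'-1$, with norm at most $CM_1^m(p)M_1^{m'}(q)$. Also $(T_p)^*-T_{p^*}$ has order $m-1$, with norm at most $CM_1^m(p)$.
\item[(C3)] If $p\in\cS^m$, then $T_p-p^w$ has order $m-1$.
\item[(C4)] $\|gu-T_gu\|_s\le C\|g\|_s\|u\|_{L^\infty}$.
\item[(C5)] If $\Phi(x,v)$ is as in (H1), $\Phi(x,0)=0$ and $|v|\le\delta_0/2$, then $\|\Phi(\cdot,v)\|_s\le C\|v\|_s$. If also $\p_v\Phi(x,0)=0$, then $\|\Phi(\cdot,v)\|_s\le C\|v\|_{L^\infty}\|v\|_s$.
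\end{enumerate}

\subsection{The nonlinear energy}
We keep the linear operator $\bQ$, and apply the rough calculus only to differences that vanish at $v=0$. Every remainder it produces is then small, and can be absorbed by the term $-c\|u\|_s^2$ in \eqref{diss}.

\begin{proposition}\label{nlprop}
If $\gamma>\gamma_s$, then {\rm(D$_\gamma$)} and {\rm(I$_\gamma$)} hold.
\end{proposition}

\begin{proof}
By Gronwall's inequality and Sobolev embedding, (D$_\gamma$) implies (I$_\gamma$). We prove (D$_\gamma$). Constants below do not depend on $\delta$.

\emph{Step 1: the functional.} Take $Q$ and $\bQ$ from Proposition \ref{linprop}. Define
\[
S(x,\xi)=\sum_k\Pi_k(x,v(x),\xi)^*\,Q(x,\xi)\,\Pi_k(x,v(x),\xi),\qquad\tilde Q=S-Q,
\]
and
\[
\bS=\bQ+\re T_{\tilde Q},\qquad\cE(v)=\langle\bS v,v\rangle+C_0\|v\|_0^2.
\]
Since $Q$ is diagonal, $\tilde Q=0$ when $v=0$. Hence $M_1^{2s}(\tilde Q)\le C\delta$. By \eqref{pos} and (C1), $\cE(v)\sim\|v\|_s^2$ for $C_0$ large and $\delta$ small.

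Let $v$ be a solution satisfying \eqref{small}. Then $v\in C^1([0,T];L^\infty)$, and the equation gives $\|\p_tv\|_{L^\infty}\le C\delta$. By (C1), $\bS$ is a $C^1$ function of $t$ with values in the bounded operators $H^s\to H^{-s}$, and
\begin{equation}\label{St}
\|\p_t\bS\|_{H^s\to H^{-s}}\le C\delta.
\end{equation}

\emph{Step 2: paralinearization.} Put $\tilde A_j=A_j(x,v)-A_j(x,0)$ and $\tilde a=\sum_j\xi_j(\tilde A_j+b_j)$, so that $M_1^1(\tilde a)\le C\delta$. By (C4)--(C5), both $(\tilde A_j-T_{\tilde A_j})\p_{x_j}v$ and $F(\cdot,v)-Bv$ have $H^s$ norm at most $C\delta\|v\|_s$. So does $(b_j-T_{b_j})\p_{x_j}v$, which involves only bounded frequencies. Thus
\begin{equation}\label{para}
\p_tv=\bM v+g,\qquad\bM:=L-iT_{\tilde a},\qquad\|g\|_s\le C\delta\|v\|_s+\|f\|_s.
\end{equation}

\emph{Step 3: cancellation at top order.} Write $\equiv$ for equality up to operators $H^s\to H^{-s}$ of norm at most $C\delta$. By (C2)--(C3), $L+iT_a$ has order $0$ and $\bS-T_S$ has order $2s-1$, both with bounded norms. Also $\re T_{\tilde Q}-T_{\tilde Q}$ has order $2s-1$, with norm at most $C\delta$. Using (C1)--(C2), we obtain
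\[
\bS\bM-\bQ L=(\re T_{\tilde Q})L-i\bS T_{\tilde a}\equiv-iT_{\tilde Q}T_a-iT_ST_{\tilde a}\equiv-iT_\Sigma,\qquad\Sigma:=\tilde Qa+S\tilde a.
\]
We have $M_1^{2s+1}(\Sigma)\le C\delta$. Moreover,
\[
\Sigma=S(a+\tilde a)-Qa=\sum_k(\lambda_k+b\cdot\xi)\,\Pi_k^*Q\Pi_k-\sum_kh_kP_k^*QP_k
\]
is Hermitian. So (C2) gives $\re(iT_\Sigma)\equiv0$. Together with \eqref{diss} and \eqref{St}, this yields, for $\delta$ small and all $u\in H^{s+1}$,
\begin{equation}\label{key}
2\re\langle\bS\bM u,u\rangle+\langle(\p_t\bS)u,u\rangle\le2\gamma\langle\bS u,u\rangle-\frac c2\|u\|_s^2+C\|u\|_0^2.
\end{equation}

\emph{Step 4: the energy estimate.} Let $\Lambda_\nu=(1-\nu\Delta)^{-1}$ for $0<\nu\le1$. Then $u=\Lambda_\nu v$ lies in $C^1([0,T];H^{s+1})$ and solves
\[
\p_tu=\bM u+\Lambda_\nu g+[\Lambda_\nu,\bM]v.
\]
By (C2)--(C3) the commutator is bounded on $H^s$, uniformly in $\nu$ and $t$. For fixed $t$, applied to an element of $H^{s+1}$, it tends to zero in $H^s$ as $\nu\to0$. Hence it tends to zero strongly on $H^s$. Differentiate $\langle\bS u,u\rangle$, apply \eqref{key}, and let $\nu\to0$ by dominated convergence. This gives
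\[
\frac d{dt}\langle\bS v,v\rangle\le2\gamma\langle\bS v,v\rangle-\frac c2\|v\|_s^2+C\|v\|_0^2+C\|g\|_s\|v\|_s
\]
in $\mathcal D'(0,T)$. Directly from \eqref{pert}, $\frac d{dt}\|v\|_0^2\le C(\|v\|_s+\|f\|_0)\|v\|_0$. Add $C_0$ times this inequality to the previous one. Then \eqref{para} and Young's inequality give \eqref{D} for $\delta$ small.
\end{proof}

\section{The converse: wave packets}\label{s:converse}

\begin{lemma}\label{packet}
There is $C_*$ with the following property. For each polarized ray there are $u_0^\eps\in H^\infty$, with Fourier support within $O(\eps^{-1/2})$ of $\xi(0)/\eps$, such that $u^\eps(t)=e^{tL}u_0^\eps$ satisfies $\|u^\eps(t)\|_\sigma=O(\eps^{s-\sigma})$ for each $\sigma$, locally uniformly in $t$, and
\[
C_*^{-1}\rho(t)\le\liminf_{\eps\to0}\|u^\eps(t)\|_s\le\limsup_{\eps\to0}\|u^\eps(t)\|_s\le C_*\rho(t)\qquad\text{for all }t\in\R.
\]
\end{lemma}

\begin{proof}
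Let $(x_0,\xi_0,z_0)$ be the initial value of the ray. Take $\phi$ with $\hat\phi\in C_c^\infty$ and $\|\phi\|_0=1$, and set
\[
u_0^\eps(x)=\eps^{s-d/4}\,e^{ix\cdot\xi_0/\eps}\,\phi\Big(\frac{x-x_0}{\sqrt\eps}\Big)z_0.
\]
The support property is clear. It gives the $H^\sigma$ bounds at $t=0$, and the group $e^{tL}$ propagates them.

For $p\in\cS^{2s}$ we have $\langle p^wu_0^\eps,u_0^\eps\rangle\to z_0^*p(x_0,\xi_0)z_0$. Indeed, replacing $p^w$ by the standard quantization costs $O(\eps)$, and the pairing then equals
\[
(2\pi)^{-d}\iint e^{iy\cdot\eta}\,z_0^*\,p(x_0+\sqrt\eps\,y,\xi_0+\sqrt\eps\,\eta)\,z_0\ \hat\phi(\eta)\overline{\phi(y)}\,d\eta\,dy,
\]
to which dominated convergence applies.

Fix $t$, and let $\bQ_t$ be the operator associated with $Q_t$ by Lemma \ref{symlem}. By that lemma and \eqref{Qeq},
\[
\frac d{d\tau}\langle\bQ_{t-\tau}u^\eps(\tau),u^\eps(\tau)\rangle=O\big(\|u^\eps(\tau)\|_{s-1/2}^2\big)=O(\eps)
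\]
for $\tau$ between $0$ and $t$. By \eqref{Qrho}, therefore, $\langle\bQ_0u^\eps(t),u^\eps(t)\rangle\to\rho(t)^2$. The claim follows from boundedness and G\aa rding's inequality for the fixed operator $\bQ_0$, since $\|u^\eps(t)\|_{s-1/2}\to0$.
\end{proof}

\begin{proposition}\label{necI}
If {\rm(I$_\gamma$)} holds, then $\gamma\ge\gamma_s$.
\end{proposition}

\begin{proof}
Fix $T$ and a real $u_0\in H^\infty$. Let $v^\mu$ solve \eqref{pert} with $b=f=0$ and data $\mu u_0$. Proposition \ref{nlprop}, with $s+1$ in place of $s$, and Gronwall's inequality give $\|v^\mu(t)\|_{s+1}\le C_T\mu$ for $t\le T$, as long as $v^\mu$ stays small. Hence, for $\mu$ small, $v^\mu$ exists on $[0,T]$ and obeys this bound.

It follows that $(\p_t-L)v^\mu=O(\mu^2)$ in $H^s$, so $v^\mu/\mu\to e^{tL}u_0$ in $C^0([0,T];H^s)$. Thus \eqref{I} holds for $e^{tL}u_0$, with the same constant. As $L$ is real, it holds for complex $u_0$ too. Applied to the packets of Lemma \ref{packet}, it gives $N(T)\le Ce^{\gamma T}$ with $C$ independent of $T$.
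\end{proof}

\begin{proposition}\label{necP}
There is no constant $C$ such that
\begin{equation}\label{line}
\|u\|_s\le C\big(\|(\lambda-L)u\|_s+\|u\|_0\big)\qquad\text{for all }u\in H^\infty\text{ and }\re\lambda=\gamma_s.
\end{equation}
If $L$ is planar and $d\ge2$, then for any $R$ this remains true when $u$ is required to have Fourier support in $\{|\zeta|\ge R\}$.
\end{proposition}

\begin{proof}
Suppose that \eqref{line} holds. Fix a polarized ray and a compactly supported Lipschitz function $\chi(t)$. The function $U=\chi e^{-\gamma_st}u^\eps$ satisfies
\[
(\p_t+\gamma_s-L)U=\chi'e^{-\gamma_st}u^\eps.
\]
Apply \eqref{line} to its Fourier transform in $t$, use Plancherel's theorem, and let $\eps\to0$. With $g(t)=e^{-\gamma_st}\rho(t)$, Lemma \ref{packet} and Fatou's lemma give
\begin{equation}\label{hardy}
\int\chi^2g^2\,dt\le C_1^2\int(\chi')^2g^2\,dt,
\end{equation}
where $C_1$ depends neither on the ray nor on $\chi$.

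Let $\mu=1/(2C_1)$ and $T>0$. Take $\chi=0$ for $t\le-1$, $\chi=1+t$ on $[-1,0]$, and $\chi=e^{\mu(T-|t-T|)}$ for $t\ge0$. This choice is admissible by truncation, because $g(t)\le Ce^{\mu t/2}g(0)$ for $t\ge0$ by \eqref{gs}. Then \eqref{hardy} yields
\[
\frac34\int_0^\infty\chi^2g^2\,dt\le C_1^2\int_{-1}^0g^2\,dt.
\]
Keep only the interval $[T,T+1]$ on the left, and use $|\dot g|\le2Kg$ on both sides. We obtain
\begin{equation}\label{better}
\rho(T)\le Ce^{(\gamma_s-\mu)T}\rho(0),
\end{equation}
with $C$ independent of $T$ and of the ray. This contradicts \eqref{gs}.

In the planar case, $e^{tL}$ preserves Fourier support in $\zeta$. If the ray has $\zeta\neq0$, its packets have Fourier support in $\{|\zeta|\ge R\}$ for $\eps$ small, so the same argument gives \eqref{better} for that ray. When $d\ge2$ the initial values of such rays are dense among all initial values. Hence \eqref{better} holds for all rays, and we reach the same contradiction.
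\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\gamma>\gamma_s$, use Corollary \ref{rescor} and Proposition \ref{nlprop}.

Let $\gamma<\gamma_s$. By Proposition \ref{necI}, (I$_\gamma$) fails, and hence so does (D$_\gamma$). Property (P$_\gamma$) would imply \eqref{line}, so it fails by Proposition \ref{necP}. If $d\ge2$, then (R$_\gamma$) would imply \eqref{line} for Fourier support in $\{|\zeta|\ge R\}$, so it fails too.

Finally, let $d=1$ with $A_1$ uniformly invertible. Then (R$_\gamma$) would give \eqref{line} for $|\im\lambda|\ge R$. For $|\im\lambda|\le R$, solving for $\p_xu$ gives $\|u\|_s\le C(\|(\lambda-L)u\|_{s-1}+\|u\|_{s-1})$, and \eqref{line} follows by interpolation, as in \cite[Proposition 2.1]{Z}. So (R$_\gamma$) fails in this case as well.
\end{proof}

\section{The large-amplitude planar case: turning points vs. trapped rays}\label{s:planar}

We now assume in addition:

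\smallskip
\noindent(H3) $L$ is planar, and its coefficients have limits as $x_1\to\pm\infty$.

\smallskip
By (H1) and interpolation, the $x_1$-derivatives of the coefficients tend to zero at $\pm\infty$. Hence $h_k$ and $P_k$ extend continuously to $x_1=\pm\infty$, while $\p_{x_1}h_k$, $\p_{x_1}\p_{\xi_1}h_k$ and $\p_{x_1}P_k$ tend to zero there, uniformly on $|\xi|=1$. Along a ray $\zeta$ is constant, and $(x_1,\xi_1)$ solves the Hamiltonian system
\begin{equation}\label{red}
\dot x_1=\p_{\xi_1}h_k(x_1,\xi_1,\zeta),\qquad\dot\xi_1=-\p_{x_1}h_k(x_1,\xi_1,\zeta).
\end{equation}

\subsection{A formula for the damping rate}
For a matrix $M$ and a projector $P$, let $\abs(M,P)$ be the largest real part of an eigenvalue of $PM$ restricted to $\Range P$. We define three numbers, with the convention $\sup\emptyset=-\infty$.

\smallskip
\emph{Endstates.} Let
\[
\beta_\infty=\max_{\pm,\ k,\ |\omega|=1}\abs\big(B(\pm\infty),P_k(\pm\infty,\omega)\big).
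\]
By first-order matrix perturbation theory, $\beta_\infty<0$ if and only if the spectra of $(B-ia(\cdot,\xi))(\pm\infty)$ lie in a fixed half-plane $\re\lambda\le-\theta<0$ for $|\xi|$ large. This is the high-frequency dissipativity condition of \cite{Z}.

\smallskip
\emph{Trapped rays.} Call a ray with $\zeta\ne0$ \emph{trapped} if $(x_1,\xi_1)$ is constant or periodic. Let $\tau>0$ be a period. The exponent of the ray is $\tau^{-1}$ times the logarithm of the spectral radius of the map $z(0)\mapsto z(\tau)$ on $\Range P_k$. In the constant case it equals $\abs(G_k,P_k)$. Let $\beta_{\rm trap}$ be the supremum of these exponents.

\smallskip
\emph{Sonic points.} Suppose that an eigenvalue $\alpha(x_1)$ of $A_1(x_1,0)$, with projector $P(x_1)$, vanishes at $x_*\in\R$. Let $\beta_{\rm sonic}(s)$ be the supremum, over all such points, of
\begin{equation}\label{sonic}
\abs\big(B(x_*),P(x_*)\big)-\big(s-\tfrac12\big)\alpha'(x_*).
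\end{equation}
The dependence on $s$ at sonic points is known from the 1-D theory \cite{DR,RZ}.

\begin{theorem}\label{planar}
Under {\rm(H1)--(H3)}, $\gamma_s=\max\{\beta_\infty,\beta_{\rm trap},\beta_{\rm sonic}(s)\}$. In particular, $\gamma_s$ is independent of $s$ for noncharacteristic profiles.
\end{theorem}

We use a form of the semi-uniform subadditive ergodic theorem \cite{Sc,SS}, and recall its short proof. A point $p$ is \emph{recurrent} for a map $\Phi$ if $\Phi^{m_j}p\to p$ for some sequence $m_j\to\infty$.

\begin{lemma}\label{erg}
Let $\Phi$ be a continuous self-map of a compact metric space $X$. Let $\varphi_m:X\to\R$ be continuous, with $\varphi_{m+l}\le\varphi_m+\varphi_l\circ\Phi^m$, and suppose that $\kappa:=\lim m^{-1}\max_X\varphi_m$ is finite. Then $\varphi_m(p)/m\to\kappa$ for some recurrent point $p$.
\end{lemma}

\begin{proof}
Let $p_m$ maximize $\varphi_m$, and let $\mu$ be a weak limit point of the measures $m^{-1}\sum_{j<m}\delta_{\Phi^jp_m}$. Then $\mu$ is an invariant probability measure. Cutting $[0,m]$ into blocks of length $l$ in the $l$ possible ways gives
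\[
l\varphi_m\le\sum_{j<m}\varphi_l\circ\Phi^j+C_l.
\]
Hence $\int\varphi_l\,d\mu\ge l\kappa$ for every $l$. By Kingman's subadditive ergodic theorem, $\varphi_m/m$ converges $\mu$-a.e.\ to a function with integral at least $\kappa$. This function is at most $\kappa$, so it equals $\kappa$ a.e. By Poincar\'e's recurrence theorem, $\mu$-a.e.\ point is recurrent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
Fix a field and drop the index $k$. The variables $x_1$, $\omega=\xi/|\xi|$ and $y=|\xi|^sz$ satisfy
\[
\dot x_1=\p_{\xi_1}h,\qquad\dot\omega=-(\p_{x_1}h)(e_1-\omega_1\omega),\qquad\dot y=\big(\{h,P\}+G-s\,\omega_1\p_{x_1}h\big)y,
\]
with coefficients evaluated at $(x_1,\omega)$. Here $\dot x_1$ is bounded, and $\p_{x_1}h\to0$ at infinity. So the first two equations define a continuous flow $\Phi^t$ on $X=[-\infty,\infty]\times S^{d-1}$ that fixes every point with $x_1=\pm\infty$. The matrix in the third equation is continuous on $X$, and equals $PBP$ at $x_1=\pm\infty$.

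Let $\varphi_t(p)$ be the logarithm of the norm of the map $y(0)\mapsto y(t)$ on $\Range P(p)$. It is continuous in $p$ and subadditive. Points with $x_1$ finite are dense in $X$, so $\log N(t)$ is the largest of the numbers $\max_X\varphi_t$ over all fields. Thus $\limsup\varphi_m(p)/m\le\gamma_s$ for every field and every $p$. By Lemma \ref{erg}, $\varphi_m(p)/m\to\gamma_s$ for some field and some point $p$ recurrent for $\Phi^1$. It remains to list the recurrent points $p=(x_1,\omega)$ and their growth rates.

\emph{Case 1: $x_1=\pm\infty$.} The point is fixed, and its rate is $\abs(B,P)$. These points give $\beta_\infty$.

\emph{Case 2: $x_1\in\R$ and $\omega\ne\pm e_1$.} Normalize $|\zeta|=1$. Then $p$ is recurrent exactly when $(x_1,\xi_1)$ is recurrent for the time-one map of \eqref{red}. Suppose that it is recurrent and not a rest point. By the implicit function theorem, the level set of $h$ through it coincides nearby with a short arc of its own orbit. Since $h$ is conserved, a sufficiently close return lies on this arc, and the orbit is periodic. Conversely, constant and periodic orbits are recurrent. On them $|\xi|$ is bounded above and below, so the rate is the exponent of the trapped ray. These points give $\beta_{\rm trap}$.

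\emph{Case 3: $x_1\in\R$ and $\omega=\pm e_1$.} Here $\omega$ is constant and $h=\alpha(x_1)\xi_1$ along the ray, where $\alpha$ is an eigenvalue of $A_1$. The recurrent points of $\dot x_1=\alpha(x_1)$ are the zeros of $\alpha$. At such a point $\p_{\xi_1}h=0$, and $\p_{\xi_1}P=0$ by homogeneity, so $\{h,P\}=0$. Also $PA_1=0$, so $G=PBP+\frac12\alpha'P$. Since $\omega_1\p_{x_1}h=\alpha'$, the rate is \eqref{sonic}. These points give $\beta_{\rm sonic}(s)$.
\end{proof}

\subsection{Turning points}
At temporal frequency $\tau$, the oscillatory modes of the resolvent ODE correspond to the real roots $\xi_1$ of $\tau+h_k(x_1,\xi_1,\zeta)=0$. A turning point is a multiple root, that is, a zero of $\p_{\xi_1}h_k$. It is of Airy type when $\p_{\xi_1}^2h_k\neq0$ and $\p_{x_1}h_k\ne0$. Only the second of these conditions is used below.

\begin{corollary}\label{nontrap}
Assume {\rm(H1)--(H3)}, and let $A_1(x_1,0)$ be invertible for all $x_1\in\R$. Suppose that for all $k$, all $x_1\in\R$ and all $\xi$ with $\zeta\ne0$,
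\begin{equation}\label{NT}
\p_{\xi_1}h_k=0\quad\Longrightarrow\quad\p_{x_1}h_k\ne0.
\end{equation}
Then $\gamma_s=\beta_\infty$. So nonlinear damping holds if and only if both endstates are dissipative at high frequencies.
\end{corollary}

\begin{proof}
There are no sonic points. For $\zeta\ne0$, \eqref{red} is a smooth system on $\R^2$, and by \eqref{NT} it has no rest points. It then has no periodic orbits, since a periodic orbit in the plane encloses a rest point.
\end{proof}

\begin{remark}
Under the hypotheses of Corollary \ref{nontrap}, $\gamma_s$ is unchanged by any smooth compactly supported modification of $B$. Hence, in this class of operators, the high-frequency resolvent bound imposes no sign condition on the zeroth-order term at a finite turning point. Such a condition is assumed in \cite[Theorem 6.2]{Z}, and its necessity is suggested in \cite[Remarks 6.3]{Z}.
\end{remark}

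\section{Applications}\label{s:appl}

\subsection{Hydraulic shocks}
For smooth solutions, the 2-D Saint Venant equations with height $H$, velocity $U$ and Froude number $\Fr$ read
\[
\p_tH+\nabla\cdot(HU)=0,\qquad\p_tU+U\cdot\nabla U+\Fr^{-2}\nabla H=e_1-|U|U/H.
\]
Their equilibria are $U=\sqrt H\,e_1$. Let $0<\Fr<2$. We consider a smooth noncharacteristic profile $(\bar H,\bar Ue_1)(x_1-\sigma t)$ with $\bar H'<0$, converging exponentially with all derivatives to equilibria of heights $H_L>H_R>0$. These are the nondegenerate smooth hydraulic shocks of \cite{YZ,YZ2}.

\begin{proposition}\label{svprop}
For every such profile and every $s>2$,
\[
\gamma_s=-\frac{4-\Fr^2}{8\sqrt{H_L}}.
\]
\end{proposition}

\begin{proof}
Conservation of mass gives $\bar u:=\bar U-\sigma=-q/\bar H$ for a constant $q$, and $q\ne0$ since the profile is noncharacteristic. In particular $\bar U$ is monotone, hence bounded away from zero, and (H1)--(H3) hold. With $c=\sqrt{\bar H}/\Fr$, the Hamiltonians are $\bar u\xi_1$ and $h_\pm=\bar u\xi_1\pm c|\xi|$. The first has no turning points. At a turning point of $h_\pm$ we have $\xi_1=\mp\bar u|\xi|/c$, and so
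\[
\p_{x_1}h_\pm=\pm\frac{|\xi|}{2c}\,(c^2-\bar u^2)'=\pm\frac{|\xi|}{2c}\Big(\frac1{\Fr^2}+\frac{2q^2}{\bar H^3}\Big)\bar H'\neq0.
\]
By Corollary \ref{nontrap}, $\gamma_s=\beta_\infty$.

At an equilibrium of height $H$, the matrix $B$ maps $(\eta,u_1,u_2)$ to $(0,\ \eta/H-2u_1/\sqrt H,\ -u_2/\sqrt H)$. The acoustic fields have right and left eigenvectors $(H,\pm c\omega)$ and $\frac12(1/H,\pm\omega/c)$. For the shear field both are $(0,\omega^\perp)$. The corresponding values of $\abs(B,P_k)$ are
\[
\frac{\pm\Fr\omega_1-1-\omega_1^2}{2\sqrt H}\qquad\text{and}\qquad-\frac{1+\omega_2^2}{\sqrt H}.
\]
The maximum is attained at $\omega_1=\pm\Fr/2$ and $H=H_L$.
\end{proof}

The quantity $c^2-\bar u^2$ is the one that governs turning points in Erpenbeck's analysis of detonations \cite{Er}. Compared with \cite{Z}, Proposition \ref{svprop} and Theorem \ref{main} give a time-local estimate with the optimal rate, and need no information on the point spectrum.

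\subsection{Jin--Xin shocks}
Let $d\ge2$, and let $g=(g_1,g_\perp):\R\to\R\times\R^{d-1}$ be smooth. The model of Jin and Xin \cite{JX} is
\[
\p_tu+\nabla\cdot q=0,\qquad\p_tq+\nabla u=g(u)-q.
\]
Consider a smooth profile $(\bar u,\bar q)(x_1-\sigma t)$ with bounded derivatives, speed $0<|\sigma|<1$, and endstates $(u_\pm,g(u_\pm))$. The principal part has constant coefficients, so no turning point is of Airy type.

\begin{proposition}\label{jxprop}
For every such profile and every $s>d/2+1$,
\[
2\gamma_s=-1+\max\Big\{|g'(u_-)|,\ |g'(u_+)|,\ \sup_{x_1}\Big(\sigma g_1'(\bar u)+\sqrt{1-\sigma^2}\,|g_\perp'(\bar u)|\Big)\Big\}.
\]
\end{proposition}

\begin{proof}
The Hamiltonians are $-\sigma\xi_1$ and $-\sigma\xi_1\pm|\xi|$, and there are no sonic points. The projectors are orthogonal and independent of $x$. Their ranges are $\{(0,q):q\perp\omega\}$ and the lines through $(1,\pm\omega)$. On these ranges $G_k=P_kBP_k$ acts as $-1$ and as $\frac12(\pm g'(\bar u)\cdot\omega-1)$, respectively. This gives $2\beta_\infty=-1+\max|g'(u_\pm)|$.

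Along each ray $\xi$ and $\dot x_1$ are constant. So the trapped rays are exactly the acoustic rays with $\pm\omega_1=\sigma$, at any $x_1$. Maximizing over these gives the last term, and Theorem \ref{planar} applies.
\end{proof}

\begin{example}\label{jxex}
Take $d=2$, $\sigma=\frac14$, $g_1(u)=u^2/2$ and $g_2'(u)=32u(\frac12-u)$. A profile from $u_-=\frac12$ to $u_+=0$ is given by
\[
(1-\sigma^2)\bar u'=\tfrac12\bar u\big(\bar u-\tfrac12\big),\qquad\bar q_1=\sigma\bar u,\qquad\bar q_2(x_1)=\int_0^\infty e^{-\tau}g_2\big(\bar u(x_1+\sigma\tau)\big)\,d\tau.
\]
The system is symmetric and strictly hyperbolic, and the profile is noncharacteristic. Both endstates satisfy the strict subcharacteristic condition, as $|g'(u_\pm)|\le\frac12$. For perturbations depending only on $x_1$, Theorem \ref{planar} with $d=1$ gives the exponent $-\frac14$, so damping holds. In 2-D, the point where $\bar u=\frac14$ gives
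\[
2\gamma_s\ge-1+\frac1{16}+\frac{\sqrt{15}}2>0.
\]
Hence none of the four estimates holds with a negative rate. The 1-D reduction to endstates in \cite[Theorem 4.1]{Z} and \cite{Ba} therefore does not extend to multi-D without a condition on trapped rays.
\end{example}

\section{Discussion and open problems}\label{s:disc}

For smooth planar waves in multi-D, and systems of constant multiplicity, nonlinear damping requires nothing beyond the high-frequency resolvent bound already used in the linear theory. In \cite[\S9]{Z}, the estimate \eqref{damp} is regarded as strictly stronger than that bound. By Theorem \ref{main} the two are equivalent in this class, once $\cE$ is allowed to be nonlocal in space.

According to \cite[\S1.2.2]{SrZ}, smallness of the amplitude enters the stability theorem of \cite{Kw} only through the high-frequency resolvent and damping estimates. Theorem \ref{main} supplies both whenever $\gamma_s<0$. We have not reworked the low-frequency analysis, and we make no claim about spectral stability at bounded frequencies.

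The next example shows that some hypothesis on multiplicities is needed.

\begin{example}\label{multex}
For $d=1$ and $v=(p,y)\in\R\times\R^2$, consider the symmetric hyperbolic system
\[
\p_tp=-p,\qquad\p_ty+\begin{pmatrix}p&0\\0&0\end{pmatrix}\p_xy=B_0y,\qquad B_0=\begin{pmatrix}1&-3\\1&-2\end{pmatrix}.
\]
Its linearization at $v=0$ is a constant matrix with eigenvalues $-1$ and $(-1\pm i\sqrt3)/2$. So (P$_\gamma$) and (R$_\gamma$) hold with $\gamma=-\frac12$. We claim that (I$_\gamma$) fails for every $\gamma<0$.

Let $\theta\in C_c^\infty$ equal $1$ on $[-2,2]$, let $0\ne\phi\in C_c^\infty(-1,1)$, and let $0<\mu\le1$. Take data $p_0=\mu\theta$ and $y_0=\mu k^{-s}\cos(kx)\phi(x)e_1$. By finite propagation speed, $y$ stays supported in $[-2,2]$, where $p=\mu e^{-t}$. Thus
\[
\p_t\hat y=\big(B_0-i\xi\mu e^{-t}\operatorname{diag}(1,0)\big)\hat y.
\]
Fix $\mu$ and $T$, and multiply $\hat y_1$ by $e^{i\xi\mu(1-e^{-t})}$. This removes the term in $\xi$ and gives the off-diagonal entries a nonstationary phase. One integration by parts then shows that $|\hat y(t,\xi)|=(e^t+O((1+|\xi|)^{-1}))|\hat y_0(\xi)|$ on $[0,T]$.

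As $k\to\infty$, therefore, $\|y(t)\|_s\to e^t\mu\|\phi\|_0/\sqrt2$ and $\|y(t)\|_0\to0$, uniformly on $[0,T]$, while $\|p(t)\|_s\le C\mu$. Choose $\mu$ small, depending on $T$, so that (I$_\gamma$) applies. For $\gamma<0$ it would give $e^{2T}\le C$ for all $T$, which is false.
\end{example}

\subsection{Open problems}
The main case not covered here is that of profiles with subshocks. One expects a criterion in which rays are reflected and transmitted at the discontinuity. A proof would have to handle the free boundary and rays glancing along it, and the Kreiss symmetrizers of \cite[\S6]{Z} are a natural tool for that. A second problem is to find the right criterion for systems of variable multiplicity, such as MHD. By Example \ref{multex}, it cannot in general depend on the linearized operator alone.

\end{document}
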